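\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Qc}{\mathsf{Q}_{\chi^{2},k-1}}
\newcommand{\nrm}[1]{\lVert #1\rVert_{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_{P}}

\begin{document}
\title{A Short Proof of the Second-Order Asymptotics of Hoeffding-Like Hypothesis Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hoeffding-like test decides whether $n$ independent samples come from a known distribution $P$ on $k$ letters by thresholding a divergence between their empirical distribution and $P$. For a large class of divergences, Harsha, Ravi, and Koch found the first two terms of the logarithm of the type-II error when the type-I error is fixed. We prove their theorem, with the same hypotheses and the same remainder, from an exact formula for the likelihood ratio, the Cauchy--Schwarz inequality, and Stirling's formula. A separate argument based on the same likelihood-ratio formula shows that the third-order term is $\frac{k}{4}\ln n$.
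\end{abstract}

\section{Introduction}\label{sec:intro}
In binary hypothesis testing, an observer sees $n$ independent and identically distributed samples from a $k$-letter alphabet and must attribute them to a null distribution $P$ or to an alternative $Q$. Rejecting $P$ wrongly has probability $\alpha_n$, the type-I error, and accepting it wrongly has probability $\beta_n$, the type-II error. A basic question is how fast $\beta_n$ can decay under the constraint $\alpha_n\le\epsilon$, where $0<\epsilon<1$.

An observer who knows both distributions should use the Neyman--Pearson test, for which \cite[Prop.~2.3]{Tan}
\begin{equation}\label{eq:NP}
-\ln\beta_n=nD(P\|Q)-\sqrt{nV(P\|Q)}\,\mathsf{Q}^{-1}(\epsilon)+o(\sqrt n).
\end{equation}
Here $\mathsf{Q}$ is the standard normal tail function, and
\[
D(P\|Q)\triangleq\sum_{i=1}^kP_i\ln\frac{P_i}{Q_i},\qquad
V(P\|Q)\triangleq\sum_{i=1}^kP_i\Bigl(\ln\frac{P_i}{Q_i}-D(P\|Q)\Bigr)^2
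\]
are the Kullback--Leibler (KL) divergence and the divergence variance.

When $Q$ is unknown, the test of Hoeffding \cite{Hoeffding}, which thresholds the KL divergence between the empirical distribution and $P$, still attains the leading term of \eqref{eq:NP}. Grootveld, Chen, and Gandikota \cite{GCG} recently gave a streamlined proof of this first-order fact. Harsha, Ravi, and Koch \cite{HRK22} obtained the second-order term, both for this test and for \emph{divergence tests} built from a large class of other divergences. They showed that $\mathsf{Q}^{-1}(\epsilon)$ must be replaced by the square root of a chi-squared quantile. They later treated more general divergences in \cite{HRK24}, where they also report that Watanabe had presented the KL case in a 2018 talk, and two-sample tests in \cite{HRK26}.

The proof in \cite{HRK22} takes six lemmas and three appendices. It bounds $\beta_n$ by the method of types, expands $D(\cdot\|Q)$ in a Taylor series, and compares divergence balls with $\chi^2$-balls. It then solves a minimization problem through the Karush--Kuhn--Tucker (KKT) conditions and turns the minimizer into a feasible type by a rounding algorithm with several cases. The proof in \cite{HRK26} follows the same plan and refers to the appendices of \cite{HRK24} for some steps.

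This paper gives a direct proof of \cite[Th.~1]{HRK22}. We use the inner product whose squared distance to $P$ is the $\chi^2$-divergence. The centered log-likelihood ratio is then \emph{exactly} an inner product with a vector $v$ of length $\sqrt{V(P\|Q)}$, so achievability follows from Cauchy--Schwarz, with no type counting, no expansion of $D(\cdot\|Q)$, and no optimization problem. Moreover, the \emph{square root} of the test statistic is proportional to the distance to $P$, up to $O(1/n)$. A margin of $(\ln n)/n$ absorbs both this error and any rounding error, so the converse needs no rounding algorithm.

Several ingredients are borrowed. The change of measure is the one used for Stein's lemma \cite[Sec.~11.8]{CT}. The vector $v$ points toward the KKT minimizer found in \cite[Lemma~5]{HRK22}. Bounding $\beta_n$ from below by one nearly optimal type is the strategy of \cite{HRK22,HRK24,HRK26} and of the usual proof of Sanov's theorem \cite[Sec.~11.4]{CT}. We also claim no novelty for the familiar device of moving inward before rounding.

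Section~\ref{sec:problem} fixes the setting, Section~\ref{sec:results} states the theorem and a refinement, and Section~\ref{sec:proof} contains the whole proof of the theorem. Section~\ref{sec:conclusion} concludes. The appendix is needed only for the refinement.

\section{Notations and Problem Formulation}\label{sec:problem}
\subsection{Notations}
The alphabet is $\mathcal{Z}=\{a_1,\dots,a_k\}$ with $k\ge2$. Distributions on $\mathcal{Z}$ are vectors in $\mathbb{R}^k$, and $\mathcal{P}(\mathcal{Z})$ is the set of those with positive entries. The type $t_{z^n}$ of a sequence $z^n\in\mathcal{Z}^n$ is its empirical distribution. For $P\in\mathcal{P}(\mathcal{Z})$ and $x,y\in\mathbb{R}^k$, let
\[
\ip{x}{y}\triangleq\sum_{i=1}^k\frac{x_iy_i}{P_i},\qquad \nrm{x}\triangleq\sqrt{\ip{x}{x}}.
\]
The $\chi^2$-divergence is then $d_{\chi^2}(T,P)=\nrm{T-P}^2$. We write $\Qc$ for the tail function of the chi-squared law with $k-1$ degrees of freedom.

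The symbols $O$, $o$, and $\Theta$ have their usual meaning. Implied constants may depend on $P$, $Q$, $\epsilon$, and the divergence, but not on $n$ or on the type under consideration. Statements involving $n$ are made for all sufficiently large $n$. All norms on a finite-dimensional space are equivalent, so the choice of norm inside an $O(\cdot)$ is immaterial.

\subsection{Divergence and Divergence Test}
In \cite{HRK22}, a divergence is a smooth function $\tilde D(T\|P)\ge0$ of $T,P\in\mathcal{P}(\mathcal{Z})$ that vanishes exactly when $T=P$ and has a positive-definite quadratic expansion there. We shall only use the properties listed in Definition~\ref{def:class} below.

The divergence test with threshold $r>0$ accepts $P$ if $\tilde D(t_{z^n}\|P)<r$ and rejects it otherwise. Its errors are
\[
\alpha_n(r)\triangleq P^n\bigl(\tilde D(t_{Z^n}\|P)\ge r\bigr),\qquad
\beta_n(r)\triangleq Q^n\bigl(\tilde D(t_{Z^n}\|P)<r\bigr).
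\]
Thus $\alpha_n$ is nonincreasing and $\beta_n$ is nondecreasing in $r$.

\section{Second-Order Asymptotics of the Divergence Test}\label{sec:results}
We begin with the class of divergences introduced in \cite[Def.~2]{HRK22}.

\begin{definition}\label{def:class}
A divergence $\tilde D$ belongs to $\varXi$ if, for each $P\in\mathcal{P}(\mathcal{Z})$, there are constants $\eta,C>0$ and a positive sequence $\delta_n\to0$ such that:
\begin{enumerate}
\item $\tilde D(T\|P)=\eta\,\nrm{T-P}^2+O(\nrm{T-P}^3)$ as $T\to P$;
\item $\tilde D(T\|P)\ge C\|T-P\|_1^2$ for every $T$;
\item $P^n\bigl(\eta^{-1}n\tilde D(t_{Z^n}\|P)\ge c\bigr)=\Qc(c)+O(\delta_n)$ for $c>0$.
\end{enumerate}
\end{definition}

As in \cite[Sec.~IV-A]{HRK22}, the error term in Condition~3 is uniform in $c$. For the test to be defined, $\tilde D(T\|P)$ also needs a value when $T$ has a zero entry. Any value consistent with Condition~2 will do, such as the limiting value or $+\infty$. At thresholds of order $1/n$ these types are then rejected, as is implicit in \cite{HRK22}.

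\begin{theorem}[Harsha, Ravi, and Koch \cite{HRK22}]\label{thm:main}
Fix $\tilde D\in\varXi$, $\epsilon\in(0,1)$, and distinct $P,Q\in\mathcal{P}(\mathcal{Z})$. The following hold as $n\to\infty$.

\noindent Part 1: Some sequence of thresholds $r_n$ has $\alpha_n(r_n)\le\epsilon$ and
\begin{equation}\label{eq:ach}
-\ln\beta_n(r_n)\ge nD(P\|Q)-\sqrt{nV(P\|Q)\,\Qc^{-1}(\epsilon)}+O(\max\{\delta_n\sqrt n,\ln n\}).
\end{equation}
Part 2: Every sequence of thresholds $r_n>0$ with $\alpha_n(r_n)\le\epsilon$ has
\begin{equation}\label{eq:conv}
-\ln\beta_n(r_n)\le nD(P\|Q)-\sqrt{nV(P\|Q)\,\Qc^{-1}(\epsilon)}+O(\max\{\delta_n\sqrt n,\ln n\}).
\end{equation}
\end{theorem}

The theorem is proved in Section~\ref{sec:proof}. Each condition has one role there. Condition~3 locates the threshold, Condition~2 keeps the accepted types near $P$, and Condition~1 shows that they fill out an approximate ball.

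For the KL divergence and a range of $\alpha$-divergences, \cite[Cor.~2]{HRK22} reduces the remainder to $O(\ln n)$ by invoking known rates of chi-squared approximation. The next statement identifies the logarithmic term for every member of $\varXi$, and it does not require Condition~3.

\begin{proposition}\label{prop:third}
Let $\tilde D$ satisfy Conditions~1 and~2, let $P,Q,\epsilon$ be as in Theorem~\ref{thm:main}, and put $\beta_n^*\triangleq\inf\{\beta_n(r):\alpha_n(r)\le\epsilon\}$. Then
\[
-\ln\beta_n^*=nD(P\|Q)-\sqrt{nV(P\|Q)\,\Qc^{-1}(\epsilon)}+\frac k4\ln n+O(1).
\]
\end{proposition}

The proposition is proved in the appendix and is not used in the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Write $D=D(P\|Q)$, $V=V(P\|Q)$, and $s_\epsilon=\sqrt{\Qc^{-1}(\epsilon)}$. Since $P\ne Q$, the ratio $P_i/Q_i$ is not constant, so $V>0$. Both parts use three observations.

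\emph{The likelihood ratio.} Let $v_i\triangleq P_i\bigl(D-\ln(P_i/Q_i)\bigr)$. Then $\sum_iv_i=0$ and $\nrm{v}^2=V$. Every distribution $T$ satisfies $\ip{T-P}{v}=D-\sum_iT_i\ln(P_i/Q_i)$. Hence, if $z^n$ has type $T$,
\begin{equation}\label{eq:lr}
Q^n(z^n)=P^n(z^n)\exp\bigl\{-nD+n\ip{T-P}{v}\bigr\}.
\end{equation}

\emph{The test statistic.} Let $\rho(T)\triangleq\sqrt{\tilde D(T\|P)/\eta}$, so that the threshold $\eta s^2/n$, $s>0$, accepts exactly the types with $\rho(T)<s/\sqrt n$. Since $|a-b|\le|a^2-b^2|/b$ for $a\ge0$ and $b>0$, Condition~1 gives
\begin{equation}\label{eq:rho}
\rho(T)=\nrm{T-P}+O(\nrm{T-P}^2),\quad\text{as }T\to P.
\end{equation}

\emph{The threshold.} The function $G(s)\triangleq\Qc(s^2)$ has $G(s_\epsilon)=\epsilon$ and $G'(s_\epsilon)<0$. Fix $M$ so that $M|G'(s_\epsilon)|$ exceeds the constant implied in Condition~3, and set
\[
s_n^\pm\triangleq s_\epsilon\pm M\delta_n,\qquad r_n^\pm\triangleq\eta(s_n^\pm)^2/n.
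\]
Then $G(s_n^\pm)=\epsilon\mp\bigl(M|G'(s_\epsilon)|+o(1)\bigr)\delta_n$, and Condition~3 yields
\begin{equation}\label{eq:thr}
\alpha_n(r_n^+)<\epsilon<\alpha_n(r_n^-).
\end{equation}

\subsection{Proof of Part 1}
Take the threshold $r_n^+$, which meets the type-I constraint by \eqref{eq:thr}. By Condition~2, every accepted type $T$ has $\nrm{T-P}=O(1/\sqrt n)$. So \eqref{eq:rho} applies and gives $\nrm{T-P}\le s_n^+/\sqrt n+O(1/n)$. By the Cauchy--Schwarz inequality,
\[
n\ip{T-P}{v}\le s_n^+\sqrt{nV}+O(1).
\]
Now sum \eqref{eq:lr} over the accepted sequences. Their total $P^n$-probability is at most one, so
\[
-\ln\beta_n(r_n^+)\ge nD-s_n^+\sqrt{nV}+O(1).
\]
As $s_n^+=s_\epsilon+M\delta_n$, this implies \eqref{eq:ach}.\hfill$\blacksquare$

\subsection{Proof of Part 2}
If $\alpha_n(r_n)\le\epsilon$, then $r_n>r_n^-$ by \eqref{eq:thr}. The test therefore accepts every type with $\rho(T)<s_n^-/\sqrt n$. Let
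\[
b_n\triangleq\frac{s_n^-}{\sqrt n}-\frac{\ln n}{n},
\]
which is positive and of order $1/\sqrt n$. The entries of $P+b_nv/\sqrt V$ sum to one. Round the first $k-1$ of them down to multiples of $1/n$, and adjust the last to preserve the sum. The resulting vector $T$ satisfies
\begin{equation}\label{eq:T}
T-P=b_n\frac{v}{\sqrt V}+O(1/n).
\end{equation}
Its entries are positive because $T\to P$, so $T$ is a type. It is accepted, since \eqref{eq:rho} and \eqref{eq:T} give
\[
\rho(T)=b_n+O(1/n)<s_n^-/\sqrt n.
\]
From $\ln x\le x-1$ we get $0\le D(T\|P)\le d_{\chi^2}(T,P)=O(1/n)$. Stirling's formula $\ln m!=m\ln m-m+O(\ln m)$ then shows that
\[
\ln P^n(t_{Z^n}=T)=\ln\Bigl(n!\prod_{i=1}^k\frac{P_i^{nT_i}}{(nT_i)!}\Bigr)=-nD(T\|P)+O(\ln n)=O(\ln n).
\]
Summing \eqref{eq:lr} over the sequences of type $T$ and using \eqref{eq:T}, we obtain
\[
-\ln\beta_n(r_n)\le nD-n\ip{T-P}{v}+O(\ln n)=nD-s_n^-\sqrt{nV}+O(\ln n).
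\]
As $s_n^-=s_\epsilon-M\delta_n$, this implies \eqref{eq:conv}.\hfill$\blacksquare$

\begin{remark}
The argument is not special to the $\chi^2$ inner product. Let $H\triangleq\{x\in\mathbb{R}^k:\sum_ix_i=0\}$. Suppose that Condition~1 holds with some positive-definite quadratic form $q$ on $H$ in place of $\nrm{\cdot}^2$, and that Condition~3 holds with some limit law that has a positive continuous density on $(0,\infty)$. This is the situation for the non-invariant divergences of \cite{HRK24}. Use the inner product of $q$, and let $v\in H$ represent the functional $x\mapsto-\sum_ix_i\ln(P_i/Q_i)$. Under Condition~2, the same lines prove Theorem~\ref{thm:main} with $q(v)$ in place of $V(P\|Q)$ and with the quantile of the new limit law.
\end{remark}

\section{Conclusions}\label{sec:conclusion}
Up to an error of order $1/n$ in the radius, the divergence test with threshold $\eta s^2/n$ accepts the types in a ball of radius $s/\sqrt n$ around $P$. The log-likelihood ratio is an affine function of the type whose gradient has length $n\sqrt{V(P\|Q)}$. The second-order term in the theorem of Harsha, Ravi, and Koch is the product of this length and the radius, and the type-I constraint serves only to fix $s$. The third-order term $\frac k4\ln n$ comes from the probability of the thin cap of the ball on which the likelihood ratio is within a constant factor of its extreme value.

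\appendices
\section{Proof of Proposition~\ref{prop:third}}
We use the notation of Section~\ref{sec:proof}, together with \eqref{eq:lr} and \eqref{eq:rho}, which do not depend on Condition~3. The first step is the classical local limit theorem for the multinomial distribution, smoothed by uniform noise as in, e.g., \cite{Ouimet,BaxOuimet}. We derive the version we need.

\emph{Step 1: Local approximation.} Parametrize $H=\{x\in\mathbb{R}^k:\sum_ix_i=0\}$ by the first $k-1$ coordinates. In these coordinates $\nrm{\cdot}^2$ has the matrix $\operatorname{diag}(1/P_1,\dots,1/P_{k-1})+\mathbf{1}\mathbf{1}^{\mathsf T}/P_k$, whose determinant is $1/(P_1\cdots P_k)$. Thus
\[
\phi(x)\triangleq\frac{e^{-\nrm{x}^2/2}}{\sqrt{(2\pi)^{k-1}P_1\cdots P_k}}
\]
is a Gaussian density on $H$, and it gives mass $G(s)$ to the set $\{\nrm{x}>s\}$.

The expansion $(1+u)\ln(1+u)=u+u^2/2+O(|u|^3)$ gives $D(T\|P)=\frac12\nrm{T-P}^2+O(\nrm{T-P}^3)$. For types with $\nrm{T-P}=O(1/\sqrt n)$, Stirling's formula $m!=\sqrt{2\pi m}\,(m/e)^m(1+O(1/m))$ therefore yields
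\[
P^n(t_{Z^n}=T)=\frac{e^{-nD(T\|P)}\,(1+O(1/n))}{\sqrt{(2\pi n)^{k-1}T_1\cdots T_k}}
=\frac{\phi\bigl(\sqrt n(T-P)\bigr)}{n^{(k-1)/2}}\bigl(1+O(n^{-1/2})\bigr).
\]
Let $Z^n\sim P^n$, let $U\in H$ be independent of $Z^n$ with its first $k-1$ coordinates uniform on $[0,1)^{k-1}$, and set
\[
X\triangleq\sqrt n\,(t_{Z^n}-P)+U/\sqrt n.
\]
Given the type, $X$ is uniform on a cube of side $1/\sqrt n$. These cubes are disjoint and eventually cover any fixed bounded set. Hence $X$ has density $\phi(x)(1+O(n^{-1/2}))$, uniformly on bounded sets.

\emph{Step 2: The type-I error.} All estimates from here on are uniform in $s\in[s_\epsilon/2,2s_\epsilon]$. Let $A$ be the event that the test with threshold $\eta s^2/n$ accepts. We have $\nrm{t_{Z^n}-P}=O(1/\sqrt n)$ on $A$, by Condition~2, and also on $\{\nrm{X}\le s\}$. By \eqref{eq:rho}, there is a constant $K$ such that $\bigl|\sqrt n\rho(t_{Z^n})-\nrm{X}\bigr|<K/\sqrt n$ on both events. Consequently,
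\begin{equation}\label{eq:sandwich}
\{\nrm{X}\le s-K/\sqrt n\}\subseteq A\subseteq\{\nrm{X}\le s+K/\sqrt n\}.
\end{equation}
By Step~1, it follows that $\alpha_n(\eta s^2/n)=G(s)+O(n^{-1/2})$. This estimate is all that the derivation of \eqref{eq:thr} requires, so \eqref{eq:thr} holds with $\delta_n=n^{-1/2}$. With this choice,
\begin{equation}\label{eq:opt}
\beta_n(r_n^-)\le\beta_n^*\le\beta_n(r_n^+),\qquad s_n^\pm=s_\epsilon+O(n^{-1/2}).
\end{equation}

\emph{Step 3: The type-II error.} Since $U$ is bounded, \eqref{eq:lr} gives
\[
\beta_n(\eta s^2/n)=e^{-nD+O(1)}\,\mathbb{E}\bigl[\mathbf{1}_A\,e^{\sqrt n\ip{X}{v}}\bigr].
\]
The density of $X$ is $\Theta(1)$ on the two balls in \eqref{eq:sandwich}. Up to constant factors, the expectation thus lies between the values at $b=s\pm K/\sqrt n$ of
\[
\int_{\nrm{x}\le b}e^{\sqrt n\ip{x}{v}}\,dx
=\kappa\,e^{b\sqrt{nV}}\int_0^{2b}e^{-u\sqrt{nV}}\bigl(u(2b-u)\bigr)^{(k-2)/2}\,du.
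\]
Here we sliced the $(k-1)$-dimensional ball along the hyperplanes $\ip{x}{v}=(b-u)\sqrt V$, and $\kappa>0$ depends only on $P$. The substitution $u=w/\sqrt n$ turns the last integral into
\[
n^{-k/4}\int_0^{2b\sqrt n}e^{-w\sqrt V}\bigl(w(2b-w/\sqrt n)\bigr)^{(k-2)/2}\,dw=\Theta(n^{-k/4}).
\]
The upper bound uses $2b-w/\sqrt n\le2b$, and the lower bound keeps only $0\le w\le1$. Since $b\sqrt{nV}=s\sqrt{nV}+O(1)$, we conclude that
\[
-\ln\beta_n(\eta s^2/n)=nD-s\sqrt{nV}+\frac k4\ln n+O(1).
\]
Taking $s=s_n^\pm$ and applying \eqref{eq:opt} proves the proposition.\hfill$\blacksquare$

\end{document}
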